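\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\bbR}{\mathbb R}
\newcommand{\Sd}{{\mathbb S^{d-1}}}
\newcommand{\bg}{\mathbf g}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\aver}[1]{\langle #1\rangle}
\newcommand{\wt}{\widetilde}

\title{Photoacoustic imaging with nonlinear absorption in the transport regime: the optimal number of illuminations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a semilinear radiative transport equation that models photoacoustic imaging with two-photon absorption. Lai, Ren and Zhou studied the recovery of its two absorption coefficients and its scattering coefficient from infinitely many internal data sets, and asked whether three data sets are enough. For measurable coefficients with given positive upper and lower bounds, we prove that two fixed illuminations give uniqueness and that three give global stability, in the uniform norm for the absorption coefficients. Neither number can be lowered. The three illuminations also determine the Gr\"uneisen coefficient, and two do so if the scattering is isotropic. The illuminations are bounded and positive, but rough. We also remove the admissibility conditions from the stability estimates of Lai, Ren and Zhou.
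\end{abstract}

\section{Introduction}

In quantitative photoacoustic imaging, one illuminates a medium and infers its optical coefficients from the energy that it absorbs. We ask how many illuminations are needed when the medium scatters light and absorbs it by both one- and two-photon processes. Let $\Omega\subset\bbR^d$, $d\ge2$, be a bounded convex domain with smooth boundary, outer normal $\nu$ and diameter $D$. Put $X=\Omega\times\Sd$ and $\Gamma_\pm=\{(x,v)\in\partial\Omega\times\Sd:\pm\nu(x)\cdot v>0\}$. An \emph{illumination} is a nonnegative function $g\in L^\infty(\Gamma_-)$. It generates a photon density $u\ge0$ through
\begin{equation}\label{EQ:RTE}
\begin{array}{rcll}
v\cdot\nabla u+\sigma_a u+\sigma_b\aver{u}u&=&\sigma_s(Pu-u),&\text{in } X,\\
u&=&g,&\text{on }\Gamma_-.
\end{array}
\end{equation}
Here $\aver{u}=\int_\Sd u\,dv$, the measure $dv$ has mass one, and $Pu(x,v)=\int_\Sd\Theta(v,v')u(x,v')\,dv'$. The kernel $\Theta\ge0$ has integral one in each variable and, as in \cite{BJJ}, is bounded. The functions $\sigma_a(x)$, $\sigma_b(x)$ and $\sigma_s(x)$ describe one-photon absorption, two-photon absorption and scattering. The acoustic part of the experiment provides the internal datum
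\begin{equation}\label{EQ:Data}
H=\Xi\big(\sigma_a\aver{u}+\sigma_b\aver{u}^2\big)\quad\text{in }\Omega,
\end{equation}
where $\Xi(x)$ is the Gr\"uneisen coefficient.

For $\sigma_b=0$ and known $\Xi$, Bal, Jollivet and Jugnon \cite{BJJ} recovered $\sigma_a$ and $\sigma_s$ from the whole operator $g\mapsto H$, assuming the attenuation known near $\partial\Omega$. Lai, Ren and Zhou \cite{LRZ} linearized \eqref{EQ:RTE} twice at $g=0$. This reduces the recovery of $(\sigma_a,\sigma_b,\sigma_s)$ to \cite{BJJ} and to an inverse source problem for $\sigma_b$, which they solved under two admissibility conditions. They asked whether these conditions can be removed, and whether three well-chosen illuminations can replace the whole operator.

Ren and Zhong \cite{RZ21,RZ25} treated finitely many illuminations with $\sigma_s$ \emph{known}. In \cite{RZ25} they prove well-posedness for large $g$, and show that $H$ determines $\sigma_a+\sigma_b\aver u$, with Lipschitz stability in $L^1$ and H\"older stability of exponent $1/p$ in $L^p$. For the linear equation, Mamonov and Ren \cite{MR} recovered $(\Xi,\sigma_a)$ in non-scattering media, and Bao, Karamehmedovi\'c and Triki \cite{BKT} gave an approximate reconstruction of $(\sigma_a,\sigma_s)$ near the boundary. We know of no earlier global uniqueness theorem for \eqref{EQ:RTE}--\eqref{EQ:Data} with finitely many illuminations and unknown $\sigma_s$.

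\paragraph{Results.} We answer both questions of \cite{LRZ}. We find illuminations $g_0,g_1,g_2$ that depend on the coefficients only through their a priori bounds and have the following properties.
\begin{itemize}
\item The three data sets determine all of $(\Xi,\sigma_a,\sigma_b,\sigma_s)$. For known $\Xi$ the reconstruction is globally stable (Theorem~\ref{THM:Three}).
\item The data of $g_0$ and $g_1$ determine $(\sigma_a,\sigma_b,\sigma_s)$ if $\Xi$ is known, and all four coefficients if the scattering is isotropic (Theorem~\ref{THM:Two}).
\item If $\Xi$ is known and $\sigma_a,\sigma_b$ are continuous almost everywhere, the datum of $g_0$ alone gives a stable reconstruction (Theorem~\ref{THM:One}).
\end{itemize}
For measurable coefficients the counts are optimal: no single illumination gives uniqueness, and no pair gives the uniform stability that three give (Theorem~\ref{THM:Sharp}).

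The illuminations are chosen so that every angular profile of unscattered light occurs, approximately, near every point. Two data sets agree exactly where the two averaged photon densities agree, however rough the coefficients are. The profiles for which this happens form a hyperplane, and this hyperplane determines the attenuation. Placing infinitely many experiments in one source is a known idea for other equations; see Helin, Lassas and Oksanen \cite{HLO}. The use of unscattered light in opposite directions comes from \cite{BJJ}.

Section~\ref{SEC:Unknown} contains these results. Section~\ref{SEC:Known} treats general illuminations and removes the admissibility conditions of \cite{LRZ}. Section~\ref{SEC:Concl} lists what remains open. Throughout, $0<c_0<C_0$ are fixed, and a \emph{medium} is a quadruple of measurable functions with
\begin{equation}\label{EQ:Class}
c_0\le\Xi,\sigma_a,\sigma_b,\sigma_s\le C_0\quad\text{in }\Omega.
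\end{equation}
The coefficients are not assumed known near $\partial\Omega$. A tilde marks the quantities of a second medium.

\paragraph{Notation.} We write
\[
\rho=\aver u,\qquad\Sigma=\sigma_a+\sigma_b\rho,\qquad\sigma=\Sigma+\sigma_s,\qquad A=\Xi\sigma_a,\qquad B=\Xi\sigma_b,
\]
so that $H=\Xi\Sigma\rho=A\rho+B\rho^2$. An illumination is identified with its extension to $X$ that is constant along rays, and $d\xi$ is the product measure on $\Gamma_\pm$ weighted by $|\nu\cdot v|$. Functions are extended by zero outside $\Omega$. For $x\in\overline\Omega$ we set
\[
JF(x,v)=\int_0^DF(x-tv,v)\,dt,\qquad If(x)=\aver{Jf}(x)=\frac1{|\Sd|}\int_\Omega\frac{f(y)\,dy}{|x-y|^{d-1}}.
\]
These operators have norm at most $D$ on every $L^p$. By Young's inequality, $I:L^{2d}\to L^\infty$ and $I^{d+1}:L^1\to L^\infty$ are bounded. The solution of $v\cdot\nabla W+\sigma W=F$, $W|_{\Gamma_-}=0$, is denoted by $T_\sigma^{-1}F$; it satisfies $|T_\sigma^{-1}F|\le J|F|$. Finally,
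\[
\|f\|_{W^{-1,\infty}}=\sup\Big\{\int_\Omega f\psi\,dx:\ \psi\in C_c^\infty(\Omega),\ \|\nabla\psi\|_{L^1}\le1\Big\}\le C\|f\|_{L^d}.
\]

\section{Inverse problems with unknown scattering}\label{SEC:Unknown}

By Proposition~\ref{PRO:Forward}, if $0\le a\le g\le b$, then \eqref{EQ:RTE} has a unique bounded nonnegative solution, and
\begin{equation}\label{EQ:Bounds}
a\,\kappa(b)\le u\le b,\qquad\kappa(b):=e^{-C_0D(2+b)}.
\end{equation}
Thus $H$ is defined for every illumination, and we may pose the following problem.

\medskip
\noindent\textbf{Inverse Problem:} \emph{Find as few illuminations as possible whose data \eqref{EQ:Data} determine the coefficients in the class \eqref{EQ:Class}.}

\subsection{Selection of the illuminations}

We first separate the unscattered light from the rest.

\begin{lemma}\label{LEM:Rep}
Let $0\le g\le b$ and $E=e^{-J\sigma}$. The map $x\mapsto E(x,\cdot)$ is continuous from $\overline\Omega$ to $L^1(\Sd)$, and there is $S\in C(\overline\Omega)$ such that
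\[
\rho=\aver{gE}+S\ \text{ a.e.},\qquad0\le S\le b(1-\aver E),\qquad S\le C_0\|\Theta\|_{L^\infty}I\rho.
\]
\end{lemma}

\begin{proof}
For $f\in L^\infty(\Omega)$, polar coordinates and H\"older's inequality give
\begin{equation}\label{EQ:Translate}
\int_\Sd\int_0^D|f(x-tv)-f(x'-tv)|\,dt\,dv\le C\|f(\cdot+x'-x)-f\|_{L^{2d}(\bbR^d)},
\end{equation}
which tends to zero as $x'\to x$. Taking $f=\sigma$ proves the first claim. Integration of \eqref{EQ:RTE} along rays gives $\rho=\aver{gE}+S$ with
\[
S(x)=\int_\Sd\int_0^De^{-\int_0^t\sigma(x-sv)ds}\,(\sigma_sPu)(x-tv,v)\,dt\,dv.
\]
Keeping $u$ and $\sigma$ fixed, replace $\Theta$ here by a finite sum $\Theta'=\sum_ip_i(v)q_i(v')$ with bounded factors. The resulting function is continuous, by \eqref{EQ:Translate} with $f=\sigma$ and $f=\sigma_s\aver{q_iu}$. It differs from $S$ by at most $C_0Db\|\Theta-\Theta'\|_{L^1}$ almost everywhere. Such sums are dense in $L^1$, so $S$ has a continuous representative. The bounds follow from $0\le\sigma_sPu\le b\sigma$ and $Pu\le\|\Theta\|_{L^\infty}\rho$.
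\end{proof}

Fix any $\lambda>0$, large or small. Put $\mu=\frac12\lambda\kappa(2\lambda)$ and $\mu_*=\frac12\mu\kappa(\mu)$. For a small $\eta\in(0,\lambda)$, define
\[
[a_0,b_0]=[\eta,\,3\lambda e^{2C_0D+1}],\qquad[a_1,b_1]=[\lambda,2\lambda],\qquad[a_2,b_2]=[\mu/2,\mu].
\]
Until Section~\ref{SEC:Sharp}, constants $C$ and the constants in $O(\cdot)$ depend only on $\Omega,c_0,C_0,\|\Theta\|_{L^\infty}$ and $\lambda$. They do not depend on $\eta$. We fix $\eta$, in terms of the same quantities, small enough for Lemma~\ref{LEM:Cross} and for the last step of the proof of Theorem~\ref{THM:Two}.

Let $\cG$ be the set of triples of illuminations $\bg=(g_0,g_1,g_2)$ with $a_j\le g_j\le b_j$. It is a complete metric space under the $L^1(X)$ distance. Let $\Phi$ be the convex set of triples $\phi=(\phi_0,\phi_1,\phi_2)$ of measurable functions on $\Sd$ with the same bounds. A subscript $j$ on $u,\rho,\Sigma,\sigma,E,S,H$ refers to the illumination $g_j$.

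\begin{proposition}\label{PRO:Select}
There is $\bg\in\cG$ with the following properties.
\begin{enumerate}
\item[(G1)] $\|g_0\|_{L^1(X)}<2\eta|\Omega|$.
\item[(G2)] For every ball $U\subset\Omega$, every $\phi\in\Phi$ and every $\delta>0$, the set of $y\in U$ with $\|\bg(y,\cdot)-\phi\|_{L^1(\Sd)}<\delta$ has positive measure.
\item[(G3)] For every medium, $\rho_0\ne\rho_1$ almost everywhere.
\end{enumerate}
In fact, (G2) and (G3) hold on a residual subset of $\cG$.
\end{proposition}

\begin{proof}
Fix $U,\phi,\delta$. The triples with $\|\bg(y,\cdot)-\phi\|_{L^1}\ge\delta$ for a.e.\ $y\in U$ form a closed set. To see that its interior is empty, take a ball $U'\subset U$ of radius $s$, and redefine $\bg$ to be $\phi(v)$ on all rays that meet $U'$. This moves $\bg$ by $O(s^{d-1})$ in $L^1(X)$ and makes $\bg(y,\cdot)=\phi$ for $y\in U'$. Since $L^1(\Sd)$ is separable, countably many choices of $U,\phi,\delta$ suffice. Hence (G2) holds on a residual set. The same is proved for (G3) in Appendix~\ref{APP:Generic}. Condition (G1) defines a nonempty open set, so Baire's theorem finishes the proof.
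\end{proof}

We fix such a triple. For $x\in\overline\Omega$ and $\phi\in\Phi$, define
\[
R_j(x,\phi)=\aver{\phi_jE_j(x,\cdot)}+S_j(x),\qquad j=0,1,2.
\]
Here $E_j$ and $S_j$ belong to the fixed illumination $g_j$. Thus $R_j$ is affine in $\phi$ and depends only on $\phi_j$. Also $\rho_j(x)=R_j(x,\bg(x,\cdot))$ for a.e.\ $x$.

\begin{lemma}\label{LEM:Cross}
For every medium, $\|\rho_0\|_{L^1}\le C\eta$. If $\eta$ is small enough, then on $\overline\Omega\times\Phi$,
\begin{gather*}
\mu_*\le R_2\le\mu,\qquad2\mu\le R_1\le2\lambda,\qquad0\le R_0\le b_0,\\
R_0\le\mu_*/2\ \text{ if }\phi_0\equiv a_0,\qquad R_0\ge3\lambda\ \text{ if }\phi_0\equiv b_0.
\end{gather*}
\end{lemma}

\begin{proof}
Lemma~\ref{LEM:Rep} and $E_j\ge\kappa(b_j)$ give $a_j\kappa(b_j)\le R_j\le b_j$, which proves the first displayed line. The function $u_0-g_0E_0$ solves \eqref{EQ:Linear} with $\sigma=\sigma_0$, $k=\sigma_s\Theta$ and $F=\sigma_sP(g_0E_0)$. So Lemma~\ref{LEM:Linear} and (G1) give $\|\rho_0\|_{L^1}\le C\eta$. As $\rho_0\le b_0$, it follows that $I\rho_0\le C\eta^{1/(2d)}$.

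For $\phi_0\equiv a_0$ we obtain $R_0\le\eta+C\eta^{1/(2d)}$. For small $\eta$ we also have $\aver{J\sigma_0}\le2C_0D+C_0I\rho_0\le2C_0D+1$. Jensen's inequality then gives $b_0\aver{E_0}\ge3\lambda$.
\end{proof}

\subsection{Comparison of two data sets to recover the attenuation}

Consider two media, and put $\eps_j=\|H_j-\wt H_j\|_{L^\infty(\Omega)}$.

\begin{lemma}\label{LEM:Local}
For each $(x,\phi)\in\overline\Omega\times\Phi$ there are $\alpha,\beta,\wt\alpha,\wt\beta\in[c_0^2,C_0^2]$ such that, at $(x,\phi)$,
\begin{equation}\label{EQ:Local}
|\alpha R_j+\beta R_j^2-\wt\alpha\wt R_j-\wt\beta\wt R_j^2|\le\eps_j,\qquad j=0,1,2.
\end{equation}
If $A,B,\wt A,\wt B$ are continuous at $x$, we may take their values at $x$.
\end{lemma}

\begin{proof}
Outside a null set, $|H_j-\wt H_j|\le\eps_j$ and the formula of Lemma~\ref{LEM:Rep} holds for both media and all $j$. By (G2), there are points $y_n\to x$ outside this set with $\bg(y_n,\cdot)\to\phi$ in $L^1(\Sd)$. Lemma~\ref{LEM:Rep} gives $\rho_j(y_n)\to R_j(x,\phi)$ and $\wt\rho_j(y_n)\to\wt R_j(x,\phi)$. Now pass to a subsequence along which $A,B,\wt A,\wt B$ converge.
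\end{proof}

The four numbers may vary with $\phi$ in an uncontrolled way. We get around this by restricting \eqref{EQ:Local} to a hyperplane.

\begin{lemma}\label{LEM:Affine}
Let $L,\wt L$ be affine functions on $\Phi$. Suppose that $|L|\le M$, that $\pm L(\phi^\pm)\ge\gamma>0$ for some $\phi^\pm\in\Phi$, and that $|\wt L|\le\eps$ wherever $L=0$. Then $|\wt L-\chi L|\le8(M/\gamma)^2\eps$ on $\Phi$ for some $\chi\in\bbR$.
\end{lemma}

\begin{proof}
Choose $\chi$ so that $G=\wt L-\chi L$ vanishes at $\phi^+$. If $L(\phi)\le0$, then $L$ vanishes at $t\phi+(1-t)\phi^+$ for some $t\in[\gamma/(2M),1]$. Hence $|G(\phi)|\le2M\eps/\gamma$. If $L(\phi)>0$, the same argument with $\phi^-$ gives $|G(\phi)|\le(2M/\gamma)(\eps+|G(\phi^-)|)$, and $G(\phi^-)$ is covered by the first case.
\end{proof}

\begin{proposition}\label{PRO:Compare}
Let $j\in\{1,2\}$ and $\eps=\max(\eps_0,\eps_j)$. For each $x\in\overline\Omega$ there is $\chi_j=\chi_j(x)\in\bbR$ such that
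\begin{gather}
|\wt R_0-\wt R_j-\chi_j(R_0-R_j)|\le C\eps\quad\text{for all }\phi\in\Phi,\label{EQ:Diff}\\
\|\wt E_i(x,\cdot)-\chi_jE_i(x,\cdot)\|_{L^1(\Sd)}\le C\eps\quad\text{for }i\in\{0,j\}.\label{EQ:Proj}
\end{gather}
\end{proposition}

\begin{proof}
If $R_0=R_j$ at $\phi$, subtracting two of the relations \eqref{EQ:Local} gives
\[
|\wt R_0-\wt R_j|\,\big(\wt\alpha+\wt\beta(\wt R_0+\wt R_j)\big)\le2\eps,
\]
so $|\wt R_0-\wt R_j|\le2\eps/c_0^2$. By Lemma~\ref{LEM:Cross}, we may apply Lemma~\ref{LEM:Affine} to $L=R_0-R_j$ and $\wt L=\wt R_0-\wt R_j$, with $\gamma=\mu_*/2$. This proves \eqref{EQ:Diff}. When only $\phi_i$ varies, the oscillation of $\wt L-\chi_jL$ equals $(b_i-a_i)\|\wt E_i-\chi_jE_i\|_{L^1(\Sd)}$. This proves \eqref{EQ:Proj}.
\end{proof}

The next lemma removes the unknown factor $\chi_j$.

\begin{lemma}\label{LEM:Gauge}
Let $0\le\sigma,\wt\sigma\le C_0(2+b_0)$, $E=e^{-J\sigma}$ and $\wt E=e^{-J\wt\sigma}$. Suppose that for each $x\in\overline\Omega$ there is $\chi(x)$ with $\|\wt E(x,\cdot)-\chi(x)E(x,\cdot)\|_{L^1}\le\eps$. Put $\ell=I(\sigma-\wt\sigma)$. Then $|\chi-1|\le C(\eps+|\ell|)$ and, for $1\le p<\infty$,
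\[
\|\sigma-\wt\sigma\|_{W^{-1,\infty}}\le C\eps,\qquad\|\ell\|_{L^p}\le Cp\,\eps,\qquad\|\ell\|_{L^\infty}\le C\eps\log(e+1/\eps).
\]
The last expression is read as $0$ when $\eps=0$.
\end{lemma}

\begin{proof}
Fix a bounded Borel representative of $f=\sigma-\wt\sigma$. Since $\wt E/E=e^{Jf}$, we have $\aver{|e^{Jf}-\chi|}\le C\eps$. As $Jf$ is bounded, this gives $\iint|Jf(x,v)-Jf(x,v')|\,dv\,dv'\le C\eps$, and so
\begin{equation}\label{EQ:Osc}
\aver{|Jf-\ell|}(x)\le C\eps\quad\text{for all }x\in\overline\Omega.
\end{equation}
Hence $|\chi-e^\ell|\le C\eps$, which gives the bound on $\chi-1$. From $v\cdot\nabla Jf=f$ and $\aver v=0$ we get $f=\operatorname{div}\aver{v(Jf-\ell)}$ in $\Omega$. This proves the $W^{-1,\infty}$ bound.

The function $Q(x,v)=Jf(x,v)+Jf(x,-v)$ is the integral of $f$ over a whole chord, so it is constant along that chord. We have $\aver Q=2\ell$, and $\aver{|Q-2\ell|}\le C\eps$ by \eqref{EQ:Osc}. If $x\in\partial\Omega$, then $Jf(x,\cdot)$ vanishes on half of the sphere. Thus \eqref{EQ:Osc} gives $|\ell(x)|\le C\eps$, and $\aver{|Q|}(x)\le C\eps$. Therefore
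\begin{equation}\label{EQ:L1}
2\|\ell\|_{L^1}\le\int_X|Q|\le D\int_{\Gamma_-}|Q|\,d\xi\le C\eps.
\end{equation}
For distinct $x,y\in\Omega$ and $v=(x-y)/|x-y|$, the equality $Q(x,v)=Q(y,v)$ gives
\[
2|\ell(x)-\ell(y)|\le|Q-2\ell|(x,v)+|Q-2\ell|(y,v).
\]
Integrate the first term in polar coordinates about $x$, and the second about $y$. For every measurable $U\subset\Omega$ we find
\[
\int_U\int_U|\ell(x)-\ell(y)|\,dx\,dy\le C\eps\,|U|\,(\operatorname{diam}U)^d.
\]
The convex domain $\Omega$ is the image of a cube under a bi-Lipschitz map $\Psi$. The last bound shows that $\ell\circ\Psi$ has mean oscillation at most $C\eps$ on every subcube. By the John--Nirenberg inequality \cite{JN}, it differs from its mean by at most $Cp\eps$ in $L^p$. Together with \eqref{EQ:L1}, this gives $\|\ell\|_{L^p}\le Cp\eps$.

Finally, $\ell$ is the Riesz potential of a bounded function, so $|\ell(x)-\ell(y)|\le C|x-y|^{1/2}$. Averaging over the points of $\Omega$ within distance $s\le1$ of $x$ gives $|\ell(x)|\le Cs^{-d/p}p\eps+Cs^{1/2}$. For $0<\eps\le1/e$, take $s=\eps^2$ and $p=\log(1/\eps)$. The other values of $\eps$ are immediate.
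\end{proof}

\subsection{Three data sets to recover $(\Xi,\sigma_a,\sigma_b,\sigma_s)$}

\begin{theorem}\label{THM:Three}
Let two media satisfy \eqref{EQ:Class}, and put $\eps=\max_{j=0,1,2}\|H_j-\wt H_j\|_{L^\infty}$. If $\eps=0$, then $(\Xi,\sigma_a,\sigma_b,\sigma_s)=(\wt\Xi,\wt\sigma_a,\wt\sigma_b,\wt\sigma_s)$ almost everywhere. If $\Xi=\wt\Xi$, then for every $\eps$ and every $1\le p<\infty$,
\begin{align}
\|\sigma_a-\wt\sigma_a\|_{L^p}+\|\sigma_b-\wt\sigma_b\|_{L^p}+\|\sigma_s-\wt\sigma_s\|_{W^{-1,\infty}}&\le Cp\,\eps,\label{EQ:StabP}\\
\|\sigma_a-\wt\sigma_a\|_{L^\infty}+\|\sigma_b-\wt\sigma_b\|_{L^\infty}+\|\sigma_s-\wt\sigma_s\|_{W^{-1,\infty}}&\le C\eps\log(e+1/\eps).\label{EQ:StabInf}
\end{align}
\end{theorem}

\begin{proof}
The left-hand sides are bounded, so we may assume that $\eps$ is small.

\smallskip\noindent\textbf{(1). Estimate for the densities.}
Fix $x\in\overline\Omega$. By \eqref{EQ:Proj} with $i=0$, the number $\chi=\chi_1$ lies in $[1/C,C]$, and $\chi_2=\chi+O(\eps)$. Put $t=\wt S_0(x)-\chi S_0(x)$, so that $|t|\le C$. Then \eqref{EQ:Proj} and \eqref{EQ:Diff} give
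\begin{equation}\label{EQ:Affine}
\wt R_j=\chi R_j+t+O(\eps)\quad\text{for all }\phi\in\Phi,\ j=0,1,2.
\end{equation}
By Lemma~\ref{LEM:Cross}, we can choose $\phi$ with $R_0=(R_1+R_2)/2$. The numbers $R_0,R_1,R_2$ then lie in $[0,2\lambda]$ and are at least $\mu/2$ apart. By \eqref{EQ:Local} and \eqref{EQ:Affine}, the polynomial
\[
q(z)=\alpha z+\beta z^2-\wt\alpha(\chi z+t)-\wt\beta(\chi z+t)^2
\]
is $O(\eps)$ at these three points. So its coefficients are $O(\eps)$:
\begin{equation}\label{EQ:Coeff}
t(\wt\alpha+\wt\beta t)=O(\eps),\qquad\alpha-\chi(\wt\alpha+2\wt\beta t)=O(\eps),\qquad\beta-\chi^2\wt\beta=O(\eps).
\end{equation}
For small $\eps$, the second relation forces $\wt\alpha+2\wt\beta t\ge0$. Hence $\wt\alpha+\wt\beta t\ge c_0^2/2$, and the first relation gives $t=O(\eps)$.

Apply Lemma~\ref{LEM:Gauge} to $\sigma_0,\wt\sigma_0$, with $\ell=I(\sigma_0-\wt\sigma_0)$. Taking $\phi=\bg(x,\cdot)$ in \eqref{EQ:Affine}, we obtain $|\rho_j-\wt\rho_j|\le C(\eps+|\ell|)$ a.e.\ for $j=0,1,2$.

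\smallskip\noindent\textbf{(2). Estimate for the coefficients.}
In both media, $\rho_2\ge\mu_*$ and $\rho_1-\rho_2\ge\mu$. Solving $A+B\rho_j=H_j/\rho_j$, $j=1,2$, therefore gives
\begin{equation}\label{EQ:Pointwise}
|A-\wt A|+|B-\wt B|+|\rho_0-\wt\rho_0|\le C(\eps+|\ell|)\quad\text{a.e.}
\end{equation}
If $\Xi=\wt\Xi$, the bounds for $\sigma_a$ and $\sigma_b$ now follow from Lemma~\ref{LEM:Gauge}. So does $\|\Sigma_0-\wt\Sigma_0\|_{L^d}\le C\eps$. Since $\sigma_s=\sigma_0-\Sigma_0$, the same lemma gives $\|\sigma_s-\wt\sigma_s\|_{W^{-1,\infty}}\le C\eps$.

\smallskip\noindent\textbf{(3). Recovery of $\Xi$.}
Let $\eps=0$. We have shown that the two media share $A$, $B$ and all $\rho_j$. By \eqref{EQ:Proj} and Lemma~\ref{LEM:Gauge}, they also share $\sigma_1$ and $\sigma_2$. These determine in turn
\[
\sigma_b=\frac{\sigma_1-\sigma_2}{\rho_1-\rho_2},\qquad\Xi=\frac B{\sigma_b},\qquad\sigma_a=\frac A\Xi,\qquad\sigma_s=\sigma_1-\sigma_a-\sigma_b\rho_1.\qedhere
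\]
\end{proof}

\begin{remark}
The proof does not use (G3), and it allows the two media to have different, unknown kernels $\Theta$ with a common bound. Steps (1) and (2) do not use $a_j<b_j$ for $j=1,2$. So for \eqref{EQ:StabP} and \eqref{EQ:StabInf}, two of the three illuminations may be the constants $\lambda$ and $\mu$. The loss of one derivative for $\sigma_s$ also occurs in \cite{BJJ}, where the whole operator is given.
\end{remark}

\begin{remark}
In \cite{LRZ}, $\Xi$ is taken as known because the diffusion theory of \cite{RZh} suggests that the four coefficients cannot be recovered together. Theorem~\ref{THM:Three} shows that the transport model has no such obstruction.
\end{remark}

\subsection{Reconstruction from two data sets and from one}

\begin{theorem}\label{THM:Two}
Let two media satisfy \eqref{EQ:Class}, with $H_0=\wt H_0$ and $H_1=\wt H_1$. Assume that $\Xi=\wt\Xi$, or that $\Theta\equiv1$. Then the two media coincide almost everywhere.
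\end{theorem}

\begin{proof}
Proposition~\ref{PRO:Compare} and Lemma~\ref{LEM:Gauge}, with $\eps=0$, give $\chi_1=1$, $\sigma_0=\wt\sigma_0$ and $\sigma_1=\wt\sigma_1$. By \eqref{EQ:Diff},
\[
r:=\rho_0-\rho_1=\wt\rho_0-\wt\rho_1.
\]
Since $\sigma_0-\sigma_1=\sigma_br$, and $r\ne0$ a.e.\ by (G3), we get $\sigma_b=\wt\sigma_b$.

\smallskip\noindent\textbf{(1). The case $\Xi=\wt\Xi$.}
The identities
\[
\sigma_a+2\sigma_b\rho_1=\frac{H_0-H_1}{\Xi r}-\sigma_br,\qquad\sigma_a^2=(\sigma_a+2\sigma_b\rho_1)^2-\frac{4\sigma_bH_1}{\Xi}
\]
determine $\sigma_a>0$, then $\rho_1$, and then $\sigma_s=\sigma_1-\sigma_a-\sigma_b\rho_1$.

\smallskip\noindent\textbf{(2). The case $\Theta\equiv1$.}
The functions $w=\rho_j-\wt\rho_j$ and $s=\sigma_s-\wt\sigma_s=\wt\Sigma_j-\Sigma_j$ do not depend on $j\in\{0,1\}$. From $H_0\wt H_1=\wt H_0H_1$ we obtain
\[
0=(\Sigma_0\wt\Sigma_1-\wt\Sigma_0\Sigma_1)\rho_0\wt\rho_1+\wt\Sigma_0\Sigma_1(\rho_0\wt\rho_1-\wt\rho_0\rho_1)
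=r\big(s\,\sigma_b\rho_0\wt\rho_1-\wt\Sigma_0\Sigma_1w\big).
\]
Thus $s=mw$, where $m=\wt\Sigma_0\Sigma_1/(\sigma_b\rho_0\wt\rho_1)$ satisfies $1/C\le m\rho_0\le C$. Put
\[
F_j=\sigma_s\rho_j-\wt\sigma_s\wt\rho_j=(m\rho_j+\wt\sigma_s)w.
\]
Then $|F_0|\le C|w|$ and $w^2/\rho_0\le CF_1w$. Since $Pu=\rho$, subtracting the transport equations gives
\[
w=\cK_0F_0=\cK_1F_1,\qquad\text{where }\cK_jF=\aver{T_{\sigma_j}^{-1}F}.
\]

The kernel of $\cK_j$ is $|\Sd|^{-1}|x-y|^{1-d}\exp(-\int_{[x,y]}\sigma_j)$, which is symmetric. Write $(\cdot,\cdot)$ for the inner product of $L^2(\Omega)$. For $W_j=T_{\sigma_j}^{-1}F$, integration by parts gives
\[
(F,\cK_jF)=\int_X\sigma_jW_j^2+\frac12\int_{\Gamma_+}W_j^2\,d\xi\ge0.
\]
The difference $W_0-W_1=T_{\sigma_0}^{-1}((\sigma_1-\sigma_0)W_1)$ is bounded by $C\|W_1\|_{L^2(X)}$, both in $L^2(X)$ and in $L^2(\Gamma_+,d\xi)$. As $\sigma_1\ge c_0$, it follows that $(F,\cK_0F)\le C(F,\cK_1F)$ for all $F\in L^2(\Omega)$. By the Cauchy--Schwarz inequality for $\cK_0$,
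\[
(F_1,w)^2=(F_1,\cK_0F_0)^2\le(F_1,\cK_0F_1)(F_0,\cK_0F_0)\le C(F_1,w)(F_0,w).
\]
Hence $\int w^2/\rho_0\le C(F_1,w)\le C\|w\|_{L^2}^2$. Iterating $|w|=|\cK_0F_0|\le CI|w|$ gives $\|w\|_{L^\infty}\le C\|w\|_{L^2}$. By Lemma~\ref{LEM:Cross},
\[
\|w\|_{L^2}^4\le\int_\Omega\frac{w^2}{\rho_0}\int_\Omega w^2\rho_0\le C\eta\|w\|_{L^2}^4.
\]
For small $\eta$ this forces $w=0$, and so $s=0$. Then $\sigma_a=\wt\sigma_a$, and $\Xi=H_1/(\Sigma_1\rho_1)=\wt\Xi$.
\end{proof}

The next result covers piecewise continuous absorption. The scattering coefficient may still be merely measurable.

\begin{theorem}\label{THM:One}
Let two media satisfy \eqref{EQ:Class} with $\Xi=\wt\Xi$. Suppose that $\sigma_a,\sigma_b,\wt\sigma_a,\wt\sigma_b$ are continuous at almost every point. Then \eqref{EQ:StabP} and \eqref{EQ:StabInf} hold with $\eps=\|H_0-\wt H_0\|_{L^\infty}$.
\end{theorem}

\begin{proof}
Replacing $\Xi$ by $c_0$ does not increase $\eps$, so we assume $\Xi\equiv c_0$. We may also assume that $\eps$ is small. Let $x$ be a common point of continuity. Then \eqref{EQ:Local} holds with $(\alpha,\beta,\wt\alpha,\wt\beta)=(A,B,\wt A,\wt B)(x)$ for every $\phi$. On the set $\{R_0=\lambda\}$, the function $\wt R_0$ is therefore within $C\eps$ of a constant $z_*$. Lemma~\ref{LEM:Affine}, applied to $R_0-\lambda$ and $\wt R_0-z_*$, gives \eqref{EQ:Affine} for $j=0$ with some $\chi$ and $t$.

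As before, $\|\wt E_0(x,\cdot)-\chi E_0(x,\cdot)\|_{L^1}\le C\eps$, $1/C\le\chi\le C$ and $|t|\le C$. By density and Lemma~\ref{LEM:Rep}, such a $\chi$ exists at every point of $\overline\Omega$, so Lemma~\ref{LEM:Gauge} applies. At the point $x$, the polynomial $q$ is $O(\eps)$ on $[\lambda,3\lambda]$, since $R_0$ takes all these values. This gives \eqref{EQ:Coeff} and $t=O(\eps)$, and hence \eqref{EQ:Pointwise}. We conclude as in step (2) of the proof of Theorem~\ref{THM:Three}.
\end{proof}

\subsection{Optimality of the number of data sets}\label{SEC:Sharp}

In this subsection the illuminations are arbitrary, and constants may depend on them.

\begin{theorem}\label{THM:Sharp}
Fix a medium whose coefficients $\sigma_a,\sigma_b,\sigma_s$ take values in a compact subinterval of $(c_0,C_0)$.
\begin{enumerate}
\item[(i)] For any one illumination, there is a different medium with the same $\Xi$ and the same datum.
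\item[(ii)] For any two illuminations, there is a sequence of media with the same $\Xi$ whose two data sets converge in $L^\infty$ to the given ones, while $\|\sigma_b-\wt\sigma_b\|_{L^\infty}+\|\sigma_s-\wt\sigma_s\|_{W^{-1,\infty}}$ stays bounded away from zero.
\end{enumerate}
Thus, with two illuminations, \eqref{EQ:StabInf} fails for every modulus of continuity on its right-hand side.
\end{theorem}

\begin{proof}
For (i), take $\wt\sigma_a=\sigma_a-t\rho$ and $\wt\sigma_b=\sigma_b+t$ with small $t>0$. Then $u$ and $H$ are unchanged. For (ii), call the illuminations $g_1,g_2$. There are two cases.

\smallskip\noindent\textbf{(1). One of $\rho_1$, $\rho_2$, $|\rho_1-\rho_2|$ has essential infimum zero.}
After relabeling, there are sets $U_n$ with $0<|U_n|<1/n$ on which $\rho_2|\rho_1-\rho_2|<1/n$. Fix a small $t>0$, and put
\[
\wt\sigma_a=\sigma_a-t\rho_1\mathbf 1_{U_n},\qquad\wt\sigma_b=\sigma_b+t\mathbf 1_{U_n},\qquad\wt\sigma_s=\sigma_s.
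\]
Then $\wt H_1=H_1$ and $\|\sigma_b-\wt\sigma_b\|_{L^\infty}=t$. The function $u_2$ solves the new equation with the source $t(\rho_2-\rho_1)u_2\mathbf 1_{U_n}$. By Proposition~\ref{PRO:Forward}, $\|\rho_2-\wt\rho_2\|_{L^\infty}\le C\|I\mathbf 1_{U_n}\|_{L^\infty}\to0$. Hence
\[
\wt H_2-H_2=t\,\Xi\rho_2(\rho_2-\rho_1)\mathbf 1_{U_n}+O(|\rho_2-\wt\rho_2|)\to0\quad\text{in }L^\infty.
\]

\noindent\textbf{(2). All three are bounded away from zero.}
For $(\Sigma,t)$ near $(\Sigma_j,0)$ in $L^\infty(\Omega)\times\bbR$, let $u$ solve the linear equation $v\cdot\nabla u+\Sigma u=(\sigma_s+t)(Pu-u)$ with boundary value $g_j$. By Lemma~\ref{LEM:Linear} and a Neumann series, the map $(\Sigma,t)\mapsto\Sigma\aver u\in L^\infty(\Omega)$ is $C^1$. Its derivative in $\Sigma$ at $(\Sigma_j,0)$ sends $\zeta$ to $h=\zeta\rho_j+\Sigma_j\aver w$, where
\[
v\cdot\nabla w+\sigma_jw=\sigma_sPw-\zeta u_j,\qquad w|_{\Gamma_-}=0.
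\]
Given $h\in L^\infty$, eliminating $\zeta$ turns this into \eqref{EQ:Linear} with $k=\sigma_s\Theta+\Sigma_ju_j(x,v)/\rho_j$ and $F=-hu_j/\rho_j$. So the derivative is invertible.

For small $t\ne0$, the implicit function theorem gives $\wt\Sigma_j$ near $\Sigma_j$ whose linear solution $\wt u_j$ satisfies $\wt\Sigma_j\wt\rho_j=\Sigma_j\rho_j$, with $\wt\rho_j$ near $\rho_j$. The system $\wt\sigma_a+\wt\sigma_b\wt\rho_j=\wt\Sigma_j$, $j=1,2$, then has a solution uniformly close to $(\sigma_a,\sigma_b)$. The medium $(\Xi,\wt\sigma_a,\wt\sigma_b,\sigma_s+t)$ has solutions $\wt u_1,\wt u_2$ and exactly the given data. A constant sequence proves the claim.
\end{proof}

\section{Inverse problems with known or uncertain scattering}\label{SEC:Known}

We now take any illumination with $0<a\le g\le b$, and two media with $\Xi=\wt\Xi$. Constants depend only on $\Omega,c_0,C_0,\|\Theta\|_{L^\infty},a,b$. The estimates below control the effect of errors in the data and in $\sigma_s$ at once.

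\subsection{Stability for the nonlinear data}

For $p=1$ and $\sigma_s=\wt\sigma_s$, the following bound on $\Sigma-\wt\Sigma$ is due to Ren and Zhong \cite{RZ25}. For $p>1$, it improves their exponent $1/p$ to $1$.

\begin{theorem}\label{THM:Known}
For $1\le p\le\infty$,
\[
\|\Sigma-\wt\Sigma\|_{L^p(\Omega)}+\|u-\wt u\|_{L^p(X)}\le C\big(\|H-\wt H\|_{L^p}+\|\sigma_s-\wt\sigma_s\|_{L^p}\big).
\]
\end{theorem}

\begin{proof}
Put $w=u-\wt u$ and $h=(H-\wt H)/\Xi$. Then
\begin{gather*}
v\cdot\nabla w+\sigma w=\sigma_sPw-(\Sigma-\wt\Sigma)\wt u+(\sigma_s-\wt\sigma_s)(P\wt u-\wt u),\\
(\Sigma-\wt\Sigma)\wt\rho=h-\Sigma\aver w.
\end{gather*}
Substituting the second identity into the first gives \eqref{EQ:Linear} with
\[
k=\sigma_s\Theta+\Sigma\,\wt u(x,v)/\wt\rho,\qquad F=-h\wt u/\wt\rho+(\sigma_s-\wt\sigma_s)(P\wt u-\wt u).
\]
The kernel $k\ge0$ is bounded by \eqref{EQ:Bounds}, and $\int k\,dv=\sigma$. Lemma~\ref{LEM:Linear} bounds $w$, and the second identity then bounds $\Sigma-\wt\Sigma$.
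\end{proof}

\subsection{Stability and uncertainty for the linearized data}

The linearized problems of \cite{LRZ} are
\begin{align*}
v\cdot\nabla u^{(1)}+(\sigma_a+\sigma_s)u^{(1)}&=\sigma_sPu^{(1)},&u^{(1)}|_{\Gamma_-}&=g,\\
v\cdot\nabla u^{(2)}+(\sigma_a+\sigma_s)u^{(2)}&=\sigma_sPu^{(2)}-2\sigma_b\aver{u^{(1)}}u^{(1)},&u^{(2)}|_{\Gamma_-}&=0,
\end{align*}
with data $H^{(1)}=\Xi\sigma_a\aver{u^{(1)}}$ and $H^{(2)}=\Xi(\sigma_a\aver{u^{(2)}}+2\sigma_b\aver{u^{(1)}}^2)$.

\begin{theorem}\label{THM:Linearized}
For $1\le p\le\infty$,
\[
\|\sigma_a-\wt\sigma_a\|_{L^p}+\|\sigma_b-\wt\sigma_b\|_{L^p}\le C\Big(\sum_{i=1}^2\|H^{(i)}-\wt H^{(i)}\|_{L^p}+\|\sigma_s-\wt\sigma_s\|_{L^p}\Big).
\]
\end{theorem}

\begin{proof}
Let $\Delta$ be the quantity in parentheses. The bounds \eqref{EQ:Bounds} and the proof of Theorem~\ref{THM:Known} also hold when $\sigma_b=\wt\sigma_b=0$. So $\sigma_a-\wt\sigma_a$ and $u^{(1)}-\wt u^{(1)}$ are $O(\Delta)$ in $L^p$. The same is then true of $\varphi-\wt\varphi$, where $\varphi=u^{(1)}/\aver{u^{(1)}}$. Eliminating $\sigma_b$ by means of $H^{(2)}$ gives
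\[
v\cdot\nabla u^{(2)}+(\sigma_a+\sigma_s)u^{(2)}=\sigma_sPu^{(2)}+\sigma_a\varphi\aver{u^{(2)}}-\varphi H^{(2)}/\Xi.
\]
The functions $\wt u^{(2)}$ and $\wt H^{(2)}$ are bounded by Lemma~\ref{LEM:Linear}. Hence $u^{(2)}-\wt u^{(2)}$ solves \eqref{EQ:Linear} with $\sigma=\sigma_a+\sigma_s$, $k=\sigma_s\Theta+\sigma_a\varphi(x,v)$ and $\|F\|_{L^p}\le C\Delta$. It is therefore $O(\Delta)$ in $L^p$. It remains to solve the formula for $H^{(2)}$ for $\sigma_b$.
\end{proof}

\begin{remark}
For $p=2$ this gives the stability and uncertainty estimates of \cite[Theorems 2.4 and 2.6]{LRZ} without the conditions $\mathcal A_1$ and $\mathcal A_2$ imposed there. As written in the arXiv version, $\mathcal A_2$ implies $\|g/\aver{u^{(1)}}\|_{L^\infty(\Gamma_-)}<1$. Since $\aver{u^{(1)}}\le\|g\|_{L^\infty}$, that condition cannot be met, so its removal is necessary.
\end{remark}

\section{Concluding remarks}\label{SEC:Concl}

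In the class \eqref{EQ:Class} with known $\Xi$, the least number of illuminations that determines $(\sigma_a,\sigma_b,\sigma_s)$ is two, and the least number that gives \eqref{EQ:StabInf} is three.

The illuminations come from a category argument and have structure at arbitrarily small scales. This is why the data error in Section~\ref{SEC:Unknown} is measured in $L^\infty$. We do not know whether finitely many \emph{smooth} illuminations suffice. We also do not know whether two illuminations determine $\Xi$ when the scattering is anisotropic. Finally, the method relies on unscattered light. Its constants deteriorate with the optical thickness, and it gives no result for the diffusion model of \cite{LRZ}.

\appendix
\section{Appendix: Well-posedness and a linear estimate}

The $L^1$ contraction in the next proof is standard; see \cite{ES,RZ25}.

\begin{lemma}\label{LEM:Linear}
Let $0\le\sigma(x)\le M$, $|k(x,v,v')|\le M$ and $\int_\Sd|k(x,v,v')|\,dv\le\sigma(x)$. For $F\in L^1(X)$, the problem
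\begin{equation}\label{EQ:Linear}
v\cdot\nabla w+\sigma w=\int_\Sd k(x,v,v')w(x,v')\,dv'+F\ \text{ in }X,\qquad w|_{\Gamma_-}=0,
\end{equation}
has a unique solution in $L^1(X)$. For $1\le p\le\infty$, with $C=C(M,\Omega)$,
\[
\|\aver{|w|}\|_{L^p(\Omega)}\le C\|\aver{J|F|}\|_{L^p(\Omega)},\qquad\|w\|_{L^p(X)}\le C\|F\|_{L^p(X)}.
\]
\end{lemma}

\begin{proof}
Let $N$ be the integral operator in \eqref{EQ:Linear}. Integration along rays gives
\[
\|NT_\sigma^{-1}G\|_{L^1}\le\|\sigma T_\sigma^{-1}G\|_{L^1}\le(1-e^{-MD})\|G\|_{L^1}.
\]
So $G=NT_\sigma^{-1}G+F$ is uniquely solvable, and $w=T_\sigma^{-1}G$ satisfies $\|w\|_{L^1}\le C\|F\|_{L^1}$. Applying this bound to $w-T_\sigma^{-1}F$, whose source is $NT_\sigma^{-1}F$, we get $\|w\|_{L^1}\le C\|J|F|\|_{L^1}$.

Put $n=\aver{|w|}$ and $f=\aver{J|F|}$. Then $|w|\le MJn+J|F|$, so $n\le MIn+f$. Iterating $d+1$ times gives $\|n\|_{L^p}\le C\|n\|_{L^1}+C\|f\|_{L^p}\le C\|f\|_{L^p}$. The pointwise bound on $|w|$ now gives the second estimate.
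\end{proof}

For $a>0$, the existence and uniqueness below are due to Ren and Zhong \cite{RZ25}. We follow their existence proof.

\begin{proposition}\label{PRO:Forward}
If $0\le a\le g\le b$, then \eqref{EQ:RTE} has a unique bounded solution $u\ge0$, and \eqref{EQ:Bounds} holds. If $0\le u'\le b$ solves the same problem with a bounded source $F$ added to the right-hand side, then $\|\aver{|u'-u|}\|_{L^\infty}\le C\|\aver{J|F|}\|_{L^\infty}$, where $C=C(\Omega,C_0,\|\Theta\|_{L^\infty},b)$.
\end{proposition}

\begin{proof}
For $0\le m(x)\le b$, let $u_m$ solve the linear problem in which $m$ replaces $\aver u$. Source iteration gives $a\kappa(b)\le u_m\le b$. The map $m\mapsto\aver{u_m}$ is continuous in $L^2(\Omega)$ by Lemma~\ref{LEM:Linear}. Its range is bounded in $L^\infty$ and, by \eqref{EQ:Averaging} below, in $H^{1/2}_{\rm loc}$, so it is precompact in $L^2$. Schauder's theorem gives a fixed point.

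For bounded nonnegative $u,u'$, put $w=u'-u$ and $\bar u=(u+u')/2$. Then $\aver{u'}u'-\aver uu=\aver{\bar u}w+\bar u\aver w$. So $w$ solves \eqref{EQ:Linear} with $\sigma=\sigma_a+\sigma_s+\sigma_b\aver{\bar u}$ and $k=\sigma_s\Theta-\sigma_b\bar u(x,v)$. Since $\int|k|\,dv\le\sigma$, Lemma~\ref{LEM:Linear} gives both uniqueness and the estimate.
\end{proof}

\section{Appendix: Generic separation of the photon densities}\label{APP:Generic}

We prove that (G3) holds on a residual subset of $\cG$. The need for a separation property of this kind was pointed out in \cite{RZ25}. We use the averaging lemma \cite{GLPS} in the following form: for $\zeta\in C_c^\infty(\Omega)$,
\begin{equation}\label{EQ:Averaging}
\|\zeta\aver f\|_{H^{1/2}(\bbR^d)}^2\le C_\zeta\|f\|_{L^2(X)}\big(\|f\|_{L^2(X)}+\|v\cdot\nabla f\|_{L^2(X)}\big).
\end{equation}
Place the origin outside $\overline\Omega$, and for integers $k\ge1$ put
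\[
\omega_k(x,v)=\cos\big(k\,|x-(x\cdot v)v|\big).
\]
This function is constant along rays. Adding it to $g_0$ creates an oscillation in $\rho_0$ of frequency $k$ and amplitude $k^{-1/2}$. We show that no medium can cancel this oscillation.

\begin{proposition}
For $n\ge1$, let $\mathcal B_n$ be the set of $\bg\in\cG$ for which some medium has $|\{\rho_0=\rho_1\}|\ge2/n$. Then $\mathcal B_n$ is nowhere dense. Hence (G3) holds on a residual set.
\end{proposition}

\begin{proof}
Suppose that $\mathcal B_n$ is dense in a nonempty open subset of $\cG$. That subset contains a triple $\mathbf h=(h_0,h_1,h_2)$ with $h_0$ bounded away from $a_0$ and $b_0$. For a fixed small $\tau>0$, it also contains $\mathbf h+(\tau\omega_k,0,0)$ for every $k$. So there are $\bg^k\in\mathcal B_n$ with
\begin{equation}\label{EQ:Approx}
\|\bg^k-\mathbf h-(\tau\omega_k,0,0)\|_{L^2(X)}\le1/k.
\end{equation}
Choose corresponding media, marked by a superscript $k$, so that $r^k=\rho_0^k-\rho_1^k$ vanishes on a set of measure at least $2/n$. Write $u_j^k=g_j^kE_j^k+U_j^k$ for $j=0,1$.

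\smallskip\noindent\textbf{(1). Compactness.}
For $\psi\in L^\infty(X)$, consider $V:f\mapsto J(\psi f)$, from $L^2(\Omega)$ to $L^2(X)$. By polar coordinates, $V^*V$ has a kernel bounded by $C\|\psi\|_{L^\infty}^2|x-y|^{1-d}$. Hence $V$ is compact. Pass to a subsequence with $\sigma_j^k\rightharpoonup\sigma_j$ in $L^2(\Omega)$. Then $E_j^k\to E_j:=e^{-J\sigma_j}$ in $L^2(X)$. Moreover,
\[
U_j^k=E_j^k\,J\big(\sigma_s^kPu_j^k/E_j^k\big).
\]
In this formula, replace $E_j^k$ by $E_j$, and $\Theta$ by a finite sum $\Theta'=\sum_ip_i(v)q_i(v')$ with bounded factors. The error in $L^2(X)$ is at most $o(1)+C\|\Theta-\Theta'\|_{L^2}$. The new sequence is precompact, by the compactness of $V$ with $\psi=p_i/E_j$ and $f=\sigma_s^k\aver{q_iu_j^k}$. Thus $(U_j^k)$ is precompact, and we may assume that it converges in $L^2(X)$.

\smallskip\noindent\textbf{(2). The leading oscillation.}
Fix an open set $\Omega'\Subset\Omega$ with $|\Omega\setminus\Omega'|\le1/n$, and a cutoff $\zeta$ equal to one near $\overline{\Omega'}$. For large $k$, define
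\[
[F]_k=\sqrt k\sup_{|z|\le1}\|F(\cdot+z/k)-F\|_{L^2(\Omega')}.
\]
We have $k|e^{iz\cdot\xi/k}-1|^2\le\min(2|\xi|,|\xi|^2/k)$ for $|z|\le1$. By Plancherel's theorem, $[F]_k\le C\|\zeta F\|_{H^{1/2}}$. By dominated convergence, $[F]_k\to0$ for each fixed $F$ with $\zeta F\in H^{1/2}$.

Suppose that $f_k\to f$ in $L^2(X)$ and that $v\cdot\nabla f_k$ is bounded in $L^2(X)$. Applying \eqref{EQ:Averaging} to $f_k-f$ and to $f$ shows that $[\aver{f_k}]_k\to0$. This applies to $h_jE_j^k$ and to $U_j^k$. The error in \eqref{EQ:Approx} contributes $O(k^{-1/2})$ to the seminorm. Therefore
\[
\big[r^k-\tau\aver{\omega_kE_0^k}\big]_k\to0.
\]
Let $\delta\in(0,1)$. Choose $\sigma'\in C_c^\infty(\Omega)$ with $0\le\sigma'\le C_0(2+b_0)$ and $\|\sigma'-\sigma_0\|_{L^2}\le\delta$. The function $\psi=e^{-J\sigma'}$ is smooth, $\psi\ge\kappa(b_0)$, and $v\cdot\nabla\psi=-\sigma'\psi$. Since $v\cdot\nabla\omega_k=0$, we can apply \eqref{EQ:Averaging} to $\omega_k(E_0^k-\psi)$. We obtain
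\begin{equation}\label{EQ:Leading}
\limsup_{k\to\infty}\big[r^k-\tau\aver{\omega_k\psi}\big]_k^2\le C\delta,
\end{equation}
with $C$ independent of $\delta$.

Let $\theta$ be the angle between $v$ and $x$. Then
\[
\aver{\omega_k\psi}(x)=\int_0^\pi\cos(k|x|\sin\theta)\,\overline\psi(x,\theta)\,d\theta,
\]
where $\overline\psi$ is a positive constant times $\sin^{d-2}\theta$ times the mean of $\psi(x,\cdot)$ at angle $\theta$. The only critical point of $\sin\theta$ is $\pi/2$, and it is nondegenerate. Stationary phase gives, uniformly in $\Omega$,
\[
\sqrt k\,\aver{\omega_k\psi}(x)=\alpha(x)\cos\vartheta_k(x)+O_\psi(k^{-1/2}),\qquad\vartheta_k(x)=k|x|-\pi/4.
\]
The amplitude $\alpha(x)=(2\pi/|x|)^{1/2}\,\overline\psi(x,\pi/2)$ is continuous, and $\alpha\ge\alpha_*>0$ with $\alpha_*$ independent of $\delta$. Put
\[
N_k(x,z)=\cos\big(\vartheta_k(x)+z\cdot x/|x|\big)-\cos\vartheta_k(x).
\]
Since $\vartheta_k(x+z/k)=\vartheta_k(x)+z\cdot x/|x|+O(1/k)$, \eqref{EQ:Leading} yields
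\begin{equation}\label{EQ:Final}
\limsup_{k\to\infty}\int_{|z|\le1}\int_{\Omega'}\Big|\sqrt k\big(r^k(x+z/k)-r^k(x)\big)-\tau\alpha(x)N_k(x,z)\Big|^2dx\,dz\le C\delta.
\end{equation}

\noindent\textbf{(3). The contradiction.}
The set $Z_k=\Omega'\cap\{r^k=0\}$ has measure at least $1/n$. Let $Y_k$ be the set of $(x,z)$ with $|z|\le1$ such that both $x$ and $x+z/k$ lie in $Z_k$. Cover $\Omega$ by at most $Ck^d$ disjoint cubes $Q$ of diameter $1/k$. By the Cauchy--Schwarz inequality,
\[
|Y_k|\ge k^d\sum_Q|Z_k\cap Q|^2\ge\gamma>0,
\]
where $\gamma$ depends only on $n$ and $\Omega$. The critical points of the cosine are nondegenerate, so $|\{z:|z|\le1,\ |N_k(x,z)|\le t\}|\le C\sqrt t$, uniformly in $x$ and $k$. We can thus fix $t>0$, independent of $k$ and $\delta$, such that $|N_k|>t$ on a subset of $Y_k$ of measure at least $\gamma/2$. On $Y_k$, both values of $r^k$ in \eqref{EQ:Final} vanish. Hence $\tau^2\alpha_*^2t^2\gamma/2\le C\delta$, which is false for small $\delta$.
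\end{proof}

\end{document}
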